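\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ee}{\varepsilon}
\newcommand{\iy}{\infty}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\sect}[1]{\bigskip{\large\bf #1}\par\nopagebreak\medskip}

\begin{document}

\begin{center}
{\large\bf An inverse monodromy problem for first-order systems\\ and differential operators of arbitrary order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We characterize the monodromy matrices of first-order systems with an arbitrary constant diagonal leading coefficient, and of quasi-differential operators of arbitrary order, on a finite interval. No restrictions are placed on the spectrum. In the self-adjoint case, an entire matrix function is a monodromy matrix if and only if it is $J$-inner and its minors satisfy a condition of Paley-Wiener type. In the general case, the first requirement is replaced by a uniqueness condition for entire vector functions. Smooth coefficients are characterized as well. The proof is constructive and uses the method of spectral mappings.

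\sect{1. Introduction and main results}

We study the system
\begin{equation} \label{eqv}
 -iY' = (\Lambda(\la) + F(x)) Y, \quad x \in (0,1),
\end{equation}
where $\Lambda(\la) = \Lambda_0 + \la \Lambda_1$ and the {\it potential} $F(x)$ are $n \times n$ matrices, $n \ge 2$. Two cases are treated together.

\smallskip
{\bf Case I} (first-order systems). Here $\Lambda(\la) = \la B$, $B = \diag(b_1, \dots, b_n)$, with arbitrary complex $b_j$. The class $\cF$ consists of the potentials $F \in L_2(0,1)$ such that $F_{jk} = 0$ whenever $b_j = b_k$. This case includes Dirac-type systems with several velocities and the linear problem for the $N$-wave equation.

\smallskip
{\bf Case II} (operators of order $n$). Here $\Lambda(\la)$ has ones on the superdiagonal, $\la$ in the position $(n,1)$, and zeros elsewhere. The class $\cF$ consists of the lower triangular $F \in L_1(0,1)$ with zero trace and with diagonal entries in $L_2(0,1)$. The first component of a solution then satisfies a quasi-differential equation of order $n$. This case includes the equations
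$$
 (-i)^n y^{(n)} + p_{n-2}(x) y^{(n-2)} + \dots + p_0(x) y = \la y
$$
with integrable coefficients, as well as equations with distribution coefficients \cite{MS}. Every smooth $F$ gives such an equation with smooth $p_k$.

\smallskip
Let $Y(x,\la)$ be the matrix solution of \eqref{eqv} with $Y(0,\la) = I$. The entire function $W(\la) = Y(1,\la)$ is the {\it monodromy matrix}. The characteristic functions and the Weyl matrices of all two-point boundary value problems for \eqref{eqv} are expressed through its minors. Our aim is to determine which entire matrix functions occur in this way.

For Sturm-Liouville operators, and for Dirac systems with $B = \diag(I,-I)$, the self-adjoint spectral data have been described completely \cite{Mar, HM, MP}. Less is known beyond these cases. M.M.~Malamud \cite{Mal} proved that $W$ determines the potential of a first-order system. For higher orders, uniqueness theorems are due to Z.L.~Leibenzon \cite{Lei} and V.A.~Yurko \cite{Yur02}; see \cite{Bon23} for distribution coefficients. The solvability conditions in \cite{Lei, Yur02, Yur05} contain the unique solvability of a main equation, or similar a posteriori requirements. For self-adjoint operators, N.P.~Bondarenko \cite{Bon24} removed this requirement when the spectra are simple, separated and close to those of a model problem. The recent paper \cite{Bon26} contains necessary and sufficient conditions on discrete data for $n = 3, 4$. As far as we know, the set of monodromy matrices has not been described for operators of order $n \ge 3$, or for $B$ with three or more distinct eigenvalues, even in the self-adjoint case.

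We follow the scheme used by Bondarenko \cite{Bon14} for the matrix Sturm-Liouville operator. There the unknown problem is compared with a model one, and poles which cannot be handled separately are joined into groups. This gives a Fredholm main equation. In the self-adjoint case its kernel is eliminated by a contour integral and a uniqueness condition for entire functions. In our setting no suitable model problem is given in advance. We show that a condition on the minors of $W$ allows one to construct a model so accurate that the whole remaining difference forms one group inside a circle.

Several tools come from scattering theory on the line. These are triangular factorizations in sectors and exterior powers \cite{BC, BDT}, the vanishing lemma of \cite{BDT}, a large circle enclosing all singularities \cite{Zhou, DZ}, $\db$-dressing \cite{ZM}, and the factorization and rescaling of loops \cite{SW}.

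We turn to the statements. In Case I put $d = 1$, $\Omega(\rho) = I$, $\cN = \{I\}$. In Case II put
$$
 d = n, \quad \ee = e^{2\pi i/n}, \quad b_j = \ee^{j-1}, \quad B = \diag(b_1, \dots, b_n), \quad \Omega(\rho) = [(\rho b_k)^{j-1}]_{j,k=1}^n,
$$
and let $\cN$ be the group of lower triangular matrices with unit diagonal. Let $\la = \rho^d$. For a matrix $X(\la)$ and a row vector $\ga(\la)$ write
$$
 \hat X(\rho) = \Omega(\rho)^{-1} X(\rho^d) \Omega(\rho), \qquad \hat\ga(\rho) = \ga(\rho^d) \Omega(\rho).
$$
Then $\hat\Lambda = \rho B$, and $\hat W = e^{i\rho B}$ for $F = 0$.

Let $h_k(\rho)$ be the sum of the $k$ largest among the numbers $\re(i\rho b_j)$, $j = \overline{1,n}$, and let $h_0 = 0$. By $\wedge^k X$ we denote the matrix of all $k \times k$ minors of $X$. The symbol $\kappa(\rho)$ stands for various matrix functions, defined for large $|\rho|$, which tend to zero as $\rho \to \iy$ and are square integrable with respect to area over every half-strip.

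If $N \colon [0,1] \to \cN$ is absolutely continuous, the substitution $Y \mapsto NY$ takes \eqref{eqv} into a system with another potential from $\cF$. We call the two potentials {\it equivalent} if $N(0) = N(1) = I$. In Case I equivalent potentials are equal. In Case II they give the same scalar equation and differ only in the choice of quasi-derivatives.

\medskip
{\bf Inverse Problem 1.} Recover $F$, up to equivalence, from $W$.

\begin{thm} \label{thm:1}
An entire matrix function $W(\la)$ is the monodromy matrix of a potential $F \in \cF$ if and only if the following two conditions hold.

(A) $\wedge^k \hat W(\rho) = \wedge^k e^{i\rho B} + e^{h_k(\rho)} \kappa(\rho)$ for $k = \overline{1,n}$.

(E) Let $x \in (0,1)$, and let $\ga(\la)$ be an entire row vector. Adjoin the row $\hat\ga$ to $\hat W$. If, for $k = \overline{1,n}$, all the $k \times k$ minors containing this row are
\begin{equation} \label{estE}
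 o\bigl(\exp((1-x) h_{k-1}(\rho) + x h_k(\rho))\bigr), \quad \rho \to \iy,
\end{equation}
then $\ga \equiv 0$.

The potential is unique up to equivalence. It can be chosen in $C^\iy[0,1]$ if and only if (A) holds in the following stronger form.

(A$^\iy$) There are formal series $a_0, a_1$ in powers of $1/\la$, with constant terms in $\cN$, whose partial sums $a_0^s, a_1^s$ up to $\la^{-s}$ satisfy
$$
 \wedge^k \hat W = \wedge^k (\hat a_1^s e^{i\rho B} \hat a_0^s) + O(|\rho|^{-s} e^{h_k(\rho)}), \quad k = \overline{1,n}, \quad s \ge 1.
$$
\end{thm}

In the self-adjoint case no condition of type (E) is needed. In Case I assume that the $b_j$ are real and nonzero, and put $J = \mbox{sgn}\, B$. In Case II let $J$ have ones on the antidiagonal and zeros elsewhere. We call $F$ {\it self-adjoint} if $JF(x)$ is Hermitian a.e. The corresponding differential expression is then formally symmetric.

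\begin{thm} \label{thm:2}
An entire matrix function $W(\la)$ is the monodromy matrix of a self-adjoint potential $F \in \cF$ if and only if it satisfies (A) and is $J$-inner:

(S) $\im\la \cdot (J - W(\la)^* J W(\la)) \ge 0$ for all $\la \in \mathbb C$.

It is the monodromy matrix of a self-adjoint $F \in \cF \cap C^\iy[0,1]$ if and only if it satisfies (A$^\iy$) and (S).
\end{thm}

For the $N$-wave problem we obtain a nonlinear Paley-Wiener theorem.

\begin{cor} \label{cor}
In Case I let $b_1 \ge \dots \ge b_n$ be real. A matrix function $W$ is the monodromy matrix of a potential $F = F^* \in \cF$ if and only if it is unitary for real $\la$ and, for $k = \overline{1,n}$, its $k \times k$ minors have the form
$$
 W_{\alpha\beta}(\la) = \delta_{\alpha\beta} \exp\Bigl(i\la \sum_{j \in \alpha} b_j\Bigr) + \int_{b_{n-k+1} + \dots + b_n}^{b_1 + \dots + b_k} e^{i\la t} g_{\alpha\beta}(t) \, dt, \quad g_{\alpha\beta} \in L_2.
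$$
\end{cor}

In {\it Section 2} we derive the asymptotics of the minors. {\it Section 3} contains the consequences of (A), and completes the proof of necessity and uniqueness. The model problem is built in {\it Section 4}, and the main equation is studied in {\it Section 5}. {\it Sections 6} and {\it 7} finish the proofs of Theorems \ref{thm:1} and \ref{thm:2}. In {\it Section 8} we show that (E) holds on a dense subset of the functions satisfying (A), and give examples on the sharpness of the conditions.

{\bf Notation.} The symbol $*$ denotes the conjugate transpose, and $X^\#(\la) = X(\bar\la)^*$. Objects related to the model problem carry a tilde, and $C$ denotes various constants. We often use the following fact. If $B'$ is diagonal, the modulus of each entry of $e^{i\rho Bx} X e^{-i\rho B'x}$ is monotone in $x$. Hence
\begin{equation} \label{conv}
 \| e^{i\rho Bx} X e^{-i\rho B'x} \| \le C (\|X\| + \| e^{i\rho B} X e^{-i\rho B'} \|), \quad x \in [0,1].
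\end{equation}

In Case II we have $\Omega(\rho) = \diag(\rho^{j-1}) \Omega(1)$ and $\Omega(\ee\rho) = B\Omega(\rho) = \Omega(\rho)\Theta$, where $\Theta$ is a cyclic permutation matrix. We call a function $G(\rho)$ {\it symmetric} if $G(\ee\rho) = \Theta^{-1} G(\rho) \Theta$. This means that $G = \hat X$ for a function $X(\la)$. In Case I every function is called symmetric. In both cases, for $X$ holomorphic at all large finite $\la$,
\begin{equation} \label{hat}
 \hat X(\rho) \to I \ \ (\rho \to \iy) \quad \Longleftrightarrow \quad X \text{ is holomorphic at } \iy \text{ and } X(\iy) \in \cN.
\end{equation}
Indeed, in Case II the left-hand side says that $X_{jk} = \rho^{j-k}(\delta_{jk} + o(1))$.

\sect{2. Asymptotics}

Let $\phi$ belong to the Hardy class $H^2$ of a half-plane. By the Carleson embedding theorem \cite[Ch.~II]{Gar}, the integral of $|\phi|^2$ over the part of any straight line $\ell$ lying in the closed half-plane is at most $C\|\phi\|^2$, with an absolute constant. In particular,
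\begin{equation} \label{carl}
 \int_{\ell \cap \{\re\zeta \le 0\}} \Bigl| \int_0^1 e^{\zeta t} q(t) \, dt \Bigr|^2 |d\zeta| \le C \|q\|_{L_2}^2.
\end{equation}

\begin{lem} \label{lem:asympt}
Let $F \in \cF$. Then for each $x \in [0,1]$
$$
 \wedge^k \hat Y(x,\rho) = \wedge^k e^{i\rho Bx} + e^{x h_k(\rho)} \kappa(\rho), \quad k = \overline{1,n}.
$$
In particular, (A) holds. If $F \in C^\iy[0,1]$, then (A$^\iy$) holds.
\end{lem}

\begin{proof}
1. For $|\rho| \ge 1$ we have
\begin{equation} \label{eqhat}
 -i\hat Y' = (\rho B + Q(x) + Q_1(x,\rho)) \hat Y,
\end{equation}
where $Q \in L_2$, $Q_{jk} = 0$ for $b_j = b_k$, and $\|Q_1\| \le C \|F(x)\| / |\rho|$. In Case II, $Q = \Omega(1)^{-1} \diag(F_{jj}) \Omega(1)$, and its diagonal entries equal $n^{-1} \tr F = 0$.

The matrix $\wedge^k \hat Y$ satisfies a system of the same type, whose leading coefficient has the diagonal entries $b_\alpha = \sum_{j \in \alpha} b_j$, $|\alpha| = k$. The $(\alpha,\beta)$ entry of the new $Q$ is $\pm Q_{jl}$ if $\beta$ is obtained from $\alpha$ by replacing $j$ with $l$, and is zero otherwise. So it vanishes when $b_\alpha = b_\beta$. It is therefore enough to consider $k = 1$.

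Put $E(x) = e^{(i\rho B - h_1) x}$, so that $\|E(x)\| \le 1$ for $x \ge 0$, and let
$$
 X(x) = e^{-x h_1} \hat Y(x) - E(x), \qquad X_1(x) = \int_0^x E(x-t) Q(t) E(t) \, dt.
$$
Variation of constants and Gronwall's inequality give
$$
 \|X(x)\| \le C |\rho|^{-1} + \|X_1(x)\| + C \int_0^1 \|F(t)\| \, \|X_1(t)\| \, dt.
$$
Let $b_j \ne b_l$ and $\zeta = i\rho(b_l - b_j)$. The $(j,l)$ entry of $X_1(x)$ is bounded by $|\int_0^x e^{\zeta t} Q_{jl}(t) dt|$ if $\re\zeta \le 0$, and by $|\int_0^x e^{-\zeta t} Q_{jl}(x-t) dt|$ if $\re\zeta \ge 0$. These quantities are uniformly bounded, and tend to zero as $\rho \to \iy$ by the Riemann-Lebesgue lemma. By \eqref{carl}, their $L_2$-norms over a half-strip are bounded uniformly in $x$. Dominated convergence and Minkowski's inequality yield $X(x) = \kappa(\rho)$.

2. Let $F$ be smooth. Note that $Q_1$ is a polynomial in $1/\rho$ without constant term. We look for a formal series $T = I + \sum_{s \ge 1} t_s(x) \rho^{-s}$ such that
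$$
 -iT' = \rho [B,T] + (Q + Q_1) T.
$$
The coefficient of $\rho^{1-s}$ determines the entries of $t_s$ with $b_j \ne b_l$. The coefficient of $\rho^{-s}$ then determines the derivatives of the other entries, which we require to vanish at $x = 0$. Thus $T$ exists and is unique, and hence symmetric.

Let $T^s$ be its partial sum up to $\rho^{-s}$. The matrix $X = T^s(x)^{-1} \hat Y T^s(0)$ satisfies $-iX' = (\rho B + O(\rho^{-s})) X$, $X(0) = I$. As in step 1, $\wedge^k X(1) = \wedge^k e^{i\rho B} + O(|\rho|^{-s} e^{h_k})$. This gives (A$^\iy$) with $\hat a_1 = T(1)$ and $\hat a_0 = T(0)^{-1}$. These series have the required form by the computation leading to \eqref{hat}.
\end{proof}

\sect{3. Properties of the monodromy matrix}

Divide the $\rho$-plane into closed sectors $\Sigma_1, \dots, \Sigma_p$ with vertex $0$ and opening at most $\pi/2$, so that no difference $\re(i\rho b_k) - \re(i\rho b_l)$ changes sign inside a sector. In Case II take the division invariant under rotation by $\ee$. When working in $\Sigma_j$, we number the coordinates so that $\re(i\rho b_k)$ is nonincreasing in $k$. Triangularity refers to this numbering. Put
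$$
 \Sigma_j' = \{ \rho \colon \mbox{dist}(\rho, \Sigma_j) < 2, \ |\rho| > R \},
$$
where $R$ is sufficiently large.

\begin{lem} \label{lem:gauss}
Let $x \in [0,1]$, and let $X(\rho)$ be holomorphic in $\Sigma_j'$ and satisfy $\wedge^k X = \wedge^k e^{i\rho Bx} + O(\eta e^{x h_k})$, $k = \overline{1,n}$, where $\eta(\rho) \to 0$. Then for large $|\rho|$ there is a unique factorization $X = LDU$ with a diagonal $D$ and with lower and upper unitriangular $L$ and $U$. The factors are holomorphic, and $L$, $U$, $De^{-i\rho Bx}$ equal $I + O(\eta)$.
\end{lem}

\begin{proof}
In $\Sigma_j'$ the difference $h_k - \re(i\rho(b_1 + \dots + b_k))$ is bounded. So the leading principal minors are $\Delta_k = e^{i\rho(b_1 + \dots + b_k)x}(1 + O(\eta))$, and the nonprincipal minors of order $k$ are $O(\eta \Delta_k)$. Now $D_{kk} = \Delta_k / \Delta_{k-1}$, and for $l > k$ the entries $U_{kl}$ and $L_{lk}$ are nonprincipal minors of order $k$ divided by $\Delta_k$.
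\end{proof}

From now on $W$ is an entire function satisfying (A). For $k = n$, Liouville's theorem gives $\det W = e^{i \tr\Lambda}$, so $W^{-1}$ is entire. By Lemma \ref{lem:gauss},
$$
 \hat W = L_j D_j U_j \ \text{ in } \Sigma_j', \qquad L_j, \ U_j, \ D_j e^{-i\rho B} = I + \kappa(\rho).
$$
Let $Z(\la)$ be holomorphic and invertible for large finite $\la$. We say that $Z$ is {\it normalized at $x \in [0,1]$} if
$$
 \hat Z U_j^{-1} e^{-i\rho Bx} \to I, \quad \rho \to \iy, \quad \rho \in \Sigma_j, \quad j = \overline{1,p}.
$$
For example, $I$ is normalized at $0$, and $W$ is normalized at $1$.

\begin{lem} \label{lem:norm}
Let $Z$ be normalized at $x$.

(a) If $Z_1$ is also normalized at $x$, then $Z_1 Z^{-1}$ is holomorphic at $\iy$, with value in $\cN$.

(b) An entire row $\ga$ satisfies the estimates \eqref{estE} if and only if $\ga Z^{-1} = O(1/\la)$. In this case
\begin{equation} \label{deff}
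 f(\rho) := \hat\ga U_j^{-1} e^{-i\rho Bx} = O(1/\rho), \quad \rho \in \Sigma_j.
\end{equation}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{hat}. For (b), fix $j$ and put $g = \hat\ga U_j^{-1}$, $\tau_l = \re(i\rho b_l)$. The matrices $L_j^{\pm1}$ and $U_j^{\pm1}$ are bounded. By the Cauchy-Binet formula, we may replace the pair $\hat\ga, \hat W$ in \eqref{estE} with $g, D_j$. The nonzero minors of order $k$ containing $g$ are comparable with
$$
 |g_l| \exp \sum_{s \in \alpha} \tau_s, \quad |\alpha| = k-1, \quad l \notin \alpha.
$$
For $\alpha = \{1, \dots, k-1\}$ and $l = k$, estimate \eqref{estE} gives $g_k = o(e^{x\tau_k})$. Conversely, these bounds imply \eqref{estE}, because $x\tau_l + \sum_{s \in \alpha} \tau_s \le x h_k + (1-x) h_{k-1}$.

Thus \eqref{estE} means that $f = o(1)$ in all sectors, that is, $\hat\ga \hat Z^{-1} = \ga Z^{-1} \Omega = o(1)$. Since $\Omega^{-1}$ is bounded, this implies $\ga Z^{-1} = o(1)$, and so $\ga Z^{-1} = O(1/\la)$. Conversely, the last estimate gives $\ga Z^{-1} \Omega = O(1/\rho)$, since $\Omega = O(\rho^{d-1})$.
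\end{proof}

\begin{lem} \label{lem:nec}
Let $W$ be the monodromy matrix of $F \in \cF$. Then $Y(x,\cdot)$ is normalized at $x$, condition (E) holds, and $W$ determines $F$ up to equivalence.
\end{lem}

\begin{proof}
Apply Lemmas \ref{lem:asympt} and \ref{lem:gauss} on the intervals $(0,x)$ and $(x,1)$. In $\Sigma_j$ we get
$$
 \hat Y(x) = L_- D_- U_-, \qquad \hat W \hat Y(x)^{-1} = L_+ D_+ U_+.
$$
Since $U_+ L_- \to I$, we can write $U_+ L_- = L_0 D_0 U_0$, where all three factors tend to $I$. Then $\hat W = L_+ D_+ L_0 D_0 U_0 D_- U_-$. By uniqueness of the factorization, $U_j = D_-^{-1} U_0 D_- U_-$. Therefore
$$
 \hat Y(x) U_j^{-1} e^{-i\rho Bx} = L_- U_0^{-1} D_- e^{-i\rho Bx} \to I.
$$
If $\ga$ satisfies \eqref{estE}, the entire row $\ga Y(x,\cdot)^{-1}$ is $O(1/\la)$ by Lemma \ref{lem:norm}(b). Hence $\ga \equiv 0$. Let $Y_1$ correspond to another potential with the same $W$. By Lemma \ref{lem:norm}(a) and Liouville's theorem, $Y_1 Y^{-1} = N(x) \in \cN$. This function is absolutely continuous, and $N(0) = N(1) = I$.
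\end{proof}

\sect{4. Construction of the model problem}

\begin{thm} \label{thm:model}
Let an entire function $W$ satisfy (A). Then there are a potential $\tilde F \in \cF \cap L_2$ and a function $S(\la)$, holomorphic at $\iy$ with $S(\iy) \in \cN$, such that
$$
 Z(x,\la) := \tilde Y(x,\la) S(\la)
$$
is normalized at $x$ for every $x \in [0,1]$. Under (A$^\iy$) one can take $\tilde F \in C^\iy[0,1]$.
\end{thm}

\begin{proof}
1. We first choose holomorphic functions $G_j$ in $\Sigma_j'$ such that
\begin{equation} \label{Gj}
 G_j = I + \kappa(\rho), \qquad e^{i\rho B} G_j \hat W^{-1} = I + \kappa(\rho).
\end{equation}
Under (A) take $G_j = U_j$.

Under (A$^\iy$) we make a finer choice. By the Borel-Ritt theorem \cite[Sec.~9]{Was}, every formal series in $1/\rho$ is the asymptotic expansion of a function holomorphic in a given sector. Choose $A_{0j}, A_{1j}$ in $\Sigma_j'$ with the expansions $\hat a_0, \hat a_1$. In Case II do this for one sector of each rotation orbit, and extend by symmetry. Lemma \ref{lem:gauss} applies to $A_{1j}^{-1} \hat W A_{0j}^{-1} = LDU$ with $\eta = O(\rho^{-\iy})$. Put $G_j = U A_{0j}$. Then the two functions in \eqref{Gj} have the expansions $\hat a_0$ and $\hat a_1^{-1}$, which do not depend on $j$.

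Let $K_j$ be the part in $|\rho| > R$ of the half-strip of width $2$ around the ray separating $\Sigma_j$ and $\Sigma_{j+1}$, where $\Sigma_{p+1} = \Sigma_1$. Let $K = \bigcup K_j$. On $K_j$ put
$$
 v = G_{j+1} G_j^{-1}, \qquad \eta = \|v - I\| + \| e^{i\rho B} v e^{-i\rho B} - I \|.
$$
By \eqref{Gj}, $\eta \in L_2(K)$ and $\eta \to 0$. Under (A$^\iy$), $\eta = O(\rho^{-\iy})$.

Let $\chi$ be a smooth function of the signed distance to the ray, with values in $[0,1]$, equal to $0$ near the edge of $K_j$ lying in $\Sigma_j$ and to $1$ near the other edge. We use the same $\chi$ for all $j$. Put $G = (I + \chi(v - I)) G_j$ on $K_j$, and $G = G_j$ on the rest of $\Sigma_j$. For $|\rho| > R$ the function $G$ is smooth, invertible and symmetric, and
\begin{equation} \label{G}
 G \to I, \qquad e^{i\rho B} G \hat W^{-1} \to I.
\end{equation}
Define $w = 0$ outside $K$, and on $K$
$$
 w = -(\db G) G^{-1} = -\db\chi \, (v - I)(I + \chi(v - I))^{-1}.
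$$
Put $w_x = e^{i\rho Bx} w e^{-i\rho Bx}$. Applying \eqref{conv} to $v - I$, we get $\|w_x\| \le C\eta$ for $x \in [0,1]$.

2. For $g$ supported in $K$ let
$$
 \cC g(\rho) = \frac1\pi \int_K \frac{g(\zeta)}{\rho - \zeta} \, dA(\zeta), \qquad \db\,\cC g = g.
$$
Let $\cB$ be the Banach space of continuous matrix functions $u$ on $\mathbb C$ which vanish at infinity and have finite norm $\|u\|_\iy + \|u\|_{L_2(K)}$. If $g \in L_2(K) \cap L_\iy(K)$ vanishes at infinity, then
$$
 \cC g \in \cB, \qquad \|\cC g\|_{\cB} \le C (\|g\|_{L_2} + \|g\|_\iy),
$$
with $C$ independent of $R$. To get the $L_2$-bound, split $K$ into half-lines. The Cauchy integral over each of them belongs to $H^2$ on both sides of its line, and the Carleson embedding applies. The uniform bound holds because $|\rho - \zeta|^{-1}$ is integrable over $|\rho - \zeta| < 1$ and square integrable over the rest of $K$, uniformly in $\rho$. Continuity and decay follow by approximation with compactly supported $g$.

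Take $R$ so large that $u \mapsto \cC(u w_x)$ has norm at most $1/2$ in $\cB$ for all $x$. Then the equation $u = \cC((I + u) w_x)$ has a unique solution $u(x,\cdot) \in \cB$. By Liouville's theorem, $m = I + u$ is the only solution of
\begin{equation} \label{dbar}
 \db m = m w_x, \qquad m - I \in \cB.
\end{equation}
By uniqueness, $m$ is symmetric. Put $\Psi = m e^{i\rho Bx}$, so that $\db\Psi = \Psi w$.

3. We claim that
\begin{equation} \label{eqPsi}
 -i\Psi' = (\rho B + \tilde Q(x)) \Psi,
\end{equation}
where $\tilde Q \in L_2(0,1)$ and $\tilde Q_{kl} = 0$ for $b_k = b_l$.

First replace $w$ with its truncation to $|\rho| < s$. Then $m$ is smooth in $x$, and $m = I + m_1/\rho + \dots$ for $|\rho| > s$. Put
\begin{equation} \label{defQ}
 \tilde Q = [m_1, B], \qquad m_1(x) = \frac1\pi \int w_x \, dA + \frac1\pi \int u w_x \, dA.
\end{equation}
Since $w$ does not depend on $x$, the function
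$$
 X = (-i\Psi' - \rho B\Psi - \tilde Q\Psi) e^{-i\rho Bx} = -im' + \rho[m,B] - \tilde Q m
$$
satisfies $\db X = X w_x$. It is continuous and $O(1/\rho)$. Hence $X \in \cB$ and $X = \cC(X w_x)$, so $X = 0$.

Now let $s \to \iy$. The truncations of $w_x$ converge in $L_2 \cap L_\iy$, uniformly in $x$. Hence the solutions $u$ converge in $\cB$, and the second integral in \eqref{defQ} converges, both uniformly in $x$. From the first integral only the entries with $b_k \ne b_l$ contribute to $\tilde Q$. They have the form $\int w_{kl} e^{\zeta x} dA$, $\zeta = i\rho(b_k - b_l)$. Where $\re\zeta > 0$, write the integrand as $(w_1)_{kl} e^{-\zeta(1-x)}$. By the inequality dual to \eqref{carl}, the integral over any bounded set $K' \subset K$ has norm at most $C\|\eta\|_{L_2(K')}$ in $L_2(0,1)$. So the potentials \eqref{defQ} converge in $L_2(0,1)$. Passing to the limit in the integral form of \eqref{eqPsi}, we prove the claim.

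If $\eta = O(\rho^{-\iy})$, all the $x$-derivatives of $w_x$ decay rapidly. Then $u$ is smooth in $x$ with values in $\cB$, formula \eqref{defQ} holds without truncation, and $\tilde Q \in C^\iy[0,1]$.

4. Put $\tilde F = \Omega \tilde Q \Omega^{-1}$. In Case II the symmetry of $\Psi$ shows that $\tilde Q$ commutes with $\Theta$. So $\tilde F$ commutes with $\Omega\Theta\Omega^{-1} = B$. It is therefore diagonal and independent of $\rho$, and its trace is zero. Thus $\tilde F \in \cF$ in both cases.

For $|\rho| > R$ we have $\db(\Psi G) = 0$, so $\Psi G$ is holomorphic there. The function $\Psi(0,\cdot) G$ is symmetric and tends to $I$. By \eqref{hat} it equals $\hat S$, where $S$ is as required. By \eqref{eqPsi}, $\hat Z = \Psi G$. Finally,
$$
 \hat Z U_j^{-1} e^{-i\rho Bx} = m \cdot e^{i\rho Bx} G U_j^{-1} e^{-i\rho Bx}.
$$
By \eqref{G}, the second factor tends to $I$ for $x = 0$ and $x = 1$. By \eqref{conv} it does so for all $x \in [0,1]$.
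\end{proof}

\sect{5. Solution of Inverse Problem 1}

In this section $\tilde F \in \cF$ is arbitrary. We assume that $S$ is holomorphic and invertible for $r_0 < |\la| \le \iy$, that $S(\iy) \in \cN$, and put $Z = \tilde Y S$. Fix $r > r_0$. Let $H^2$ be the Hardy space of row vectors in the disc $|\la| < r$, and let $\mathcal P$ be the projection of $L_2$ on the circle $|\la| = r$ onto $H^2$. Denote
$$
 \tilde D(x,\la,\mu) = \frac{\tilde Y(x,\mu)^{-1} \tilde Y(x,\la) - I}{\mu - \la} = -i \int_0^x \tilde Y(t,\mu)^{-1} \Lambda_1 \tilde Y(t,\la) \, dt.
$$
The {\it main equation} for a matrix $\Phi(x,\cdot)$ with rows in $H^2$ is
\begin{equation} \label{main}
 \tilde Y(x,\la) = \mathcal P(\Phi S^{-1})(x,\la) + \frac{1}{2\pi i} \oint_{|\mu| = r} \Phi(x,\mu) S(\mu)^{-1} \tilde D(x,\la,\mu) \, d\mu.
\end{equation}
Let $\mathcal T(x)$ be the operator in $H^2$ given by the right-hand side.

\begin{lem} \label{lem:main}
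(a) The operator $\mathcal T(0)$ is invertible. The difference $\mathcal T(x) - \mathcal T(0)$ is of trace class and is continuously differentiable in $x$ in the trace norm. The kernel of $\mathcal T(x)$ consists of the entire rows $\ga$ such that $\ga Z(x,\cdot)^{-1} = O(1/\la)$.

(b) Suppose that this kernel is trivial for all $x \in [0,1]$. Then \eqref{main} has a unique solution $\Phi$, which is entire in $\la$, and
$$
 P := \Phi Z^{-1} = I + P_1(x) \la^{-1} + \dots, \quad |\la| > r.
$$
Moreover, $\Phi(0,\la) = S(\iy)$, and $\Phi$ satisfies \eqref{eqv} with the potential
\begin{equation} \label{relF}
 F = \tilde F + [P_1, \Lambda_1] \in \cF.
\end{equation}
If $\tilde F$ is smooth, so is $F$.
\end{lem}

\begin{proof}
(a) The Laurent series of $S^{\pm1}$ contain no positive powers. So $\mathcal T(0) \colon \ga \mapsto \mathcal P(\ga S^{-1})$ has the inverse $\ga \mapsto \mathcal P(\ga S)$. The kernel $\tilde D$ is entire in $\la$ and continuously differentiable in $x$. Hence the integral operator in \eqref{main} factors through the Hardy space of a larger disc, whose embedding into $H^2$ is of trace class.

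By Cauchy's formula, $\mathcal T(x)\ga = \mathcal P(\ga Z^{-1}) \tilde Y$. So $\mathcal T(x)\ga = 0$ means that $g = \ga Z^{-1}$ contains only negative powers. In this case $gZ$ is holomorphic in $r < |\la| < \iy$ and has the same Laurent series as $\ga$. Hence $\ga$ is entire. The converse is clear.

(b) The solution exists by the Fredholm alternative, and $\mathcal P(\Phi Z^{-1}) = I$. As in (a), $\Phi$ is entire and $P$ has the stated form. By Liouville's theorem, $\det\Phi / \det\tilde Y = \det P \det S \equiv 1$ and $\Phi(0,\la) = P(0,\la) S(\la) \equiv S(\iy)$.

The functions $\Phi$ and $P$ are absolutely continuous in $x$ with values in $L_2$ on the circle, and are smooth if $\tilde F$ is. For a.e. $x$ the function $-i\Phi'\Phi^{-1}$ is entire. For $|\la| > r$ it equals
$$
 P(\Lambda + \tilde F) P^{-1} - iP'P^{-1} = \Lambda + \tilde F + [P_1, \Lambda_1] + O(1/\la).
$$
So the remainder is zero. In Case I the entries of $[P_1, B]$ with $b_j = b_k$ vanish. In Case II the commutator has zero trace and is supported in the first column and the last row. Thus $F \in \cF$.
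\end{proof}

{\bf Algorithm 1.} The function $W$ is given.
\begin{enumerate}
\item Compute the factors $U_j$ from the minors of $\hat W$.
\item Solve \eqref{dbar} by iterations, and find $\tilde F$ and $S$.
\item Solve \eqref{main}, and find $F$ from \eqref{relF}. In Case II, adjust the quasi-derivatives at the endpoints as in Section 6.
\end{enumerate}

\sect{6. Proof of Theorem \ref{thm:1}}

Lemmas \ref{lem:asympt} and \ref{lem:nec} give necessity and uniqueness. Let $W$ satisfy (A) and (E), and take $\tilde F$, $S$ from Theorem \ref{thm:model}. By Lemma \ref{lem:norm}(a), the function
$$
 S_1 := Z(1,\cdot) W^{-1}
$$
is holomorphic at $\iy$, and $S_1(\iy) \in \cN$.

For $0 < x < 1$ the kernel of $\mathcal T(x)$ is trivial by (E) and Lemmas \ref{lem:norm}(b), \ref{lem:main}(a). Let $\ga$ belong to the kernel for $x = 0$ or $x = 1$. Then $\ga$ or $\ga W^{-1}$, respectively, is entire and $O(1/\la)$, so $\ga \equiv 0$. Thus Lemma \ref{lem:main}(b) applies. The entire function $\Phi(1,\cdot) W^{-1} = P(1,\cdot) S_1$ is bounded, and hence equals $S_1(\iy)$.

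Choose a smooth path $N(x)$ in $\cN$ from $S(\iy)^{-1}$ to $S_1(\iy)^{-1}$. Then $Y = N\Phi$ solves \eqref{eqv} with a potential from $\cF$, and $Y(0,\la) = I$, $Y(1,\la) = W(\la)$. Under (A$^\iy$) the model potential is smooth, and so is the resulting one. \qed

\sect{7. The self-adjoint case}

We have $J^* = J = J^{-1}$, $\Lambda^\# J = J\Lambda$, and $H := J\Lambda_1 \ge 0$. Namely, $H = |B|$ in Case I, and $H = \diag(1,0,\dots,0)$ in Case II. For a self-adjoint potential, every solution of \eqref{eqv} satisfies
\begin{equation} \label{green}
 (Y^* J Y)' = -2 \im\la \; Y^* H Y.
\end{equation}
This proves the necessity of (S).

Conversely, (S) gives $W^* J W = J$ on the real line by continuity. Hence $W^\# J W = W J W^\# = J$. Note also that
$$
 \Omega(\rho)^{-1} J (\Omega(\bar\rho)^*)^{-1} = \rho^{1-d} J_0
$$
with a constant invertible $J_0$. Therefore
\begin{equation} \label{J0}
 \hat W(\rho) J_0 \hat W(\bar\rho)^* = J_0.
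\end{equation}

\begin{lem} \label{lem:homo}
Conditions (A) and (S) imply (E).
\end{lem}

\begin{proof}
1. We construct a Weyl matrix from $W$. For nonreal $\la$ the matrix $\Lambda(\la)$ has no real eigenvalues. So $\mathbb C^n = E_+ \oplus E_-$, where $E_\pm(\la)$ consists of the vectors $\xi$ such that $e^{i\Lambda x}\xi \to 0$ as $x \to \pm\iy$.

Integrate \eqref{green} with $F = 0$ over the half-lines. Since $H e^{i\Lambda x}\xi \equiv 0$ only for $\xi = 0$, the form $\im\la \cdot \xi^* J \xi$ is positive definite on $E_+$ and negative definite on $E_-$. By (S) it is positive definite on $W^{-1} E_+$. Hence $\mathbb C^n = W^{-1} E_+ \oplus E_-$. Let $\Pi(\la)$ be the projection onto the first summand along the second, and put
$$
 M(\la) = i (2\Pi(\la) - I) J.
$$
This function is holomorphic off the real line. For $\xi_+ = \Pi\xi$, $\xi_- = \xi - \xi_+$ and $\im\la > 0$,
$$
 \im\bigl( (J\xi)^* M J\xi \bigr) = \xi_+^* J \xi_+ - \xi_-^* J \xi_- \ge 0.
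$$
The $J$-product of free solutions at $\bar\la$ and at $\la$ does not depend on $x$. So $E_\pm(\bar\la)$ is $J$-orthogonal to $E_\pm(\la)$. Since $W^\# J W = J$, the same holds for $W^{-1} E_+$. Thus $\Pi^\# J + J\Pi = J$, that is, $M^\# = M$. Consequently,
$$
 M(\la) = C_0 + C_1 \la + \int_{\mathbb R} \Bigl( \frac{1}{t - \la} - \frac{t}{1 + t^2} \Bigr) d\nu(t), \quad \la \notin \mathbb R,
$$
with a nonnegative matrix measure $\nu$.

Let $\rho \in \Sigma_j$ be large and $\la$ nonreal. Let $\Pi_0$ be the projection onto the coordinates with $\re(i\rho b_k) < 0$. These are the last coordinates, and they span $\Omega^{-1} E_+$. The first ones span $\Omega^{-1} E_-$. So $L_j D_j$ preserves $\Omega^{-1} E_+$, and $U_j$ preserves $\Omega^{-1} E_-$. Hence
\begin{equation} \label{Pi}
 \hat\Pi = U_j^{-1} \Pi_0 U_j.
\end{equation}
In particular, $\nu$ has a locally bounded density for large $|t|$.

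2. Let $\ga$ satisfy \eqref{estE}. By Theorem \ref{thm:model} and Lemma \ref{lem:norm}(b), estimate \eqref{deff} holds. Write $U(\rho)$ for the factor $U_j$ in the sector containing $\rho$, and put $\Xi = U(\rho) J_0 U(\bar\rho)^*$. This matrix is bounded. So is $V = e^{i\rho B} U \hat W^{-1}$, and \eqref{J0} gives
$$
 e^{i\rho B} \Xi e^{-i\rho B^*} = V(\rho) J_0 V(\bar\rho)^*.
$$
By \eqref{conv}, the matrix $e^{i\rho Bx} \Xi e^{-i\rho B^* x}$ is bounded too. From \eqref{deff} and \eqref{Pi} we obtain
$$
 \ga M \ga^\# = i\rho^{1-d} f(\rho) (2\Pi_0 - I) \, e^{i\rho Bx} \Xi e^{-i\rho B^* x} f(\bar\rho)^* = O(|\rho|^{-d-1}) = o(1/|\la|),
$$
uniformly for nonreal $\la$. Fubini's theorem and Cauchy's formula give
$$
 \int_{-s}^{s} \ga(t) \, d\nu(t) \, \ga(t)^* = -\frac{1}{2\pi i} \oint_{|\la| = s} \ga M \ga^\# \, d\la \to 0, \quad s \to \iy.
$$
Since $\nu \ge 0$, it follows that $\ga(t) \, d\nu(t) = 0$.

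3. We may now replace $\ga(\la)$ with $\ga(\la) - \ga(t)$ in $\int_{-s}^s \ga(\la) (t - \la)^{-1} d\nu(t)$. This shows that $\ga M$ is entire. Hence so are
$$
 \ga_+ = \ga\Pi, \qquad \ga_- = \ga (I - \Pi) W^{-1}.
$$
By \eqref{Pi},
$$
 \hat\ga_+ = f e^{i\rho Bx} \Pi_0 U_j, \qquad \hat\ga_- = f e^{i\rho Bx} (I - \Pi_0) D_j^{-1} L_j^{-1}.
$$
The matrices $e^{i\rho Bx} \Pi_0$ and $e^{i\rho B(x-1)} (I - \Pi_0)$ are bounded. So $\ga_\pm \to 0$ at infinity, and $\ga_\pm \equiv 0$. Therefore $\ga = \ga_+ + \ga_- W \equiv 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Only sufficiency remains. By Lemma \ref{lem:homo} and Theorem \ref{thm:1}, $W$ is the monodromy matrix of some $F \in \cF$, which is smooth under (A$^\iy$).

Put $X^\flat = J (X^\#)^{-1} J$. This operation is an involution which preserves products and the group $\cN$. The function $Y^\flat$ solves \eqref{eqv} with the potential $J F^* J \in \cF$, and $W^\flat = W$. By uniqueness, $Y^\flat = N(x) Y$, where $N(x) \in \cN$ and $N(0) = N(1) = I$. Applying $\flat$ once more, we get $N^\flat = N^{-1}$.

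The matrix $N$ has a unique square root $N^{1/2}$ in $\cN$, which is a polynomial in $N$. Hence $(N^{1/2})^\flat = N^{-1/2}$ and $(N^{1/2} Y)^\flat = N^{1/2} Y$. So the potential corresponding to $N^{1/2} Y$ is self-adjoint. It is equivalent to $F$, and is smooth if $F$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the Paley-Wiener theorem and \eqref{carl}, the stated form of the minors is equivalent to (A). Replacing $B$ with $B + cI$ and $W$ with $e^{ic\la} W$, we may assume that $B > 0$ and $J = I$. Let $W$ satisfy (A) and be unitary on the real line. Then it is bounded in the upper half-plane, and hence contractive there by the Phragm\'en-Lindel\"of principle. The identity $W^\# W = I$ gives the opposite inequality in the lower half-plane. So, under (A), unitarity is equivalent to (S), and Theorem \ref{thm:2} applies.
\end{proof}

By \eqref{J0} and Jacobi's formula for the minors of the inverse matrix, in Theorem \ref{thm:2} it is enough to require (A) for $k \le n/2$ and $k = n$. In particular, for third-order operators and for $3 \times 3$ systems, only the entries and the determinant of $W$ have to be checked.

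\sect{8. Conditions (A), (E) and (S)}

\begin{thm}
Every entire function $W$ satisfying (A) is a limit of monodromy matrices of the form $(I + \la^{-1} X_s(\la)) W(\la) (I + \la^{-1} X_s'(\la))$, where $X_s, X_s' \to 0$ uniformly in a neighborhood of infinity.
\end{thm}

\begin{proof}
Take $\tilde F$, $S$ from Theorem \ref{thm:model}, and let $r = 2r_0$. For complex $|t| < 2$, replace $S$ in \eqref{main} with $S^t(\la) = S(\la/t)$. By Lemma \ref{lem:main}(a), the Fredholm determinant
$$
 \Delta(x,t) = \det\bigl( \mathcal T^t(0)^{-1} \mathcal T^t(x) \bigr)
$$
is holomorphic in $t$ and continuously differentiable in $(x,t)$. For $t = 0$ the function $S^t$ is constant, so the kernel is trivial and $\Delta(x,0) \ne 0$.

Hence at each zero of $\Delta$ we have $\partial_t^j \Delta = 0 \ne \partial_t^{j+1} \Delta$ for some $j \ge 0$. By the implicit function theorem, the zeros lie on countably many $C^1$ arcs $t = t(x)$. Their images in the $t$-plane have zero area. Choose $t \to 1$ outside these images.

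Lemma \ref{lem:main}(b) and the path $N(x)$ from Section 6 give the monodromy matrices
$$
 W^t = \bigl[ S_1(\iy)^{-1} P^t(1,\cdot) S_1 \bigr] \, W \, \bigl[ S^{-1} S^t \bigr].
$$
As shown in Section 6, for $t = 1$, $x = 1$ the main equation is uniquely solvable without (E), and $P(1,\cdot) = S_1(\iy) S_1^{-1}$. So both brackets tend to $I$ uniformly for $|\la| \ge 2r$. Both equal $I$ at infinity.
\end{proof}

Below $\sigma = \diag(1,-1)$.

\medskip
{\bf Example 1.} Condition (E) cannot be dropped, and (S) cannot be replaced with $J$-unitarity on the real line. Let $B = J = \sigma$, $0 < c < 1$, and
$$
 W(\la) = \Bigl( I + \frac{A}{\la(1-c)} \Bigr) e^{i\la\sigma} \Bigl( I + \frac{A}{\la c} \Bigr), \qquad A = \frac i2 \begin{pmatrix} 1 & 1 \\ -1 & -1 \end{pmatrix}.
$$
We have $A^2 = 0$, $A\sigma A = iA$ and $(\sigma A)^* = -\sigma A$. Hence $W$ is entire, satisfies (A$^\iy$), and is $J$-unitary for real $\la$. The row
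$$
 \ga(\la) = \frac1\la (1,1) \, e^{i\la\sigma c} \Bigl( I + \frac{A}{\la c} \Bigr) = \frac1\la \Bigl( e^{i\la c} - \frac{\sin\la c}{\la c}, \ e^{-i\la c} - \frac{\sin\la c}{\la c} \Bigr)
$$
is entire. It satisfies $\ga = o(e^{c|\im\la|})$ and $\ga W^{-1} = o(e^{(1-c)|\im\la|})$. These are the estimates \eqref{estE} for $x = c$, so (E) fails.

\medskip
{\bf Example 2.} Conditions on the entries of $W$ and $W^{-1}$ alone are not sufficient. Let $B = \diag(3,1,-1,-3)$ and
$$
 W(\la) = \diag\bigl( e^{3i\la}, \ e^{-i\la\sigma} W_0(\la), \ e^{-3i\la} \bigr), \qquad W_0(\la) = \exp\left( i \begin{pmatrix} 2\la & 1 \\ 1 & -2\la \end{pmatrix} \right).
$$
This function is unitary on the real line and satisfies (A) for $k = 1, 3, 4$. However, its minor with the rows $1, 3$ and the columns $1, 2$ equals $i e^{4i\la} (4\la^2+1)^{-1/2} \sin\sqrt{4\la^2+1}$. It has exponential type $6$, whereas (A) for $k = 2$ allows at most $4$.

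\begin{thebibliography}{99}

\bibitem{BC} Beals R., Coifman R.R. Scattering and inverse scattering for first order systems, Comm. Pure Appl. Math. 37 (1984).

\bibitem{BDT} Beals R., Deift P., Tomei C. Direct and Inverse Scattering on the Line, AMS, Providence, 1988.

\bibitem{Bon14} Bondarenko N. An inverse problem for the non-self-adjoint matrix Sturm-Liouville operator, arXiv preprint (2014).

\bibitem{Bon23} Bondarenko N.P. Regularization and inverse spectral problems for differential operators with distribution coefficients, Mathematics 11 (2023).

\bibitem{Bon24} Bondarenko N.P. Necessary and sufficient conditions for solvability of an inverse problem for higher-order differential operators, Mathematics 12 (2024).

\bibitem{Bon26} Bondarenko N.P. Uniform stability of higher-order inverse spectral problems, arXiv:2606.16718 (2026).

\bibitem{DZ} Deift P., Zhou X. Direct and inverse scattering on the line with arbitrary singularities, Comm. Pure Appl. Math. 44 (1991).

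\bibitem{Gar} Garnett J.B. Bounded Analytic Functions, Academic Press, New York, 1981.

\bibitem{HM} Hryniv R.O., Mykytyuk Ya.V. Inverse spectral problems for Sturm-Liouville operators with singular potentials, Inverse Problems 19 (2003).

\bibitem{Lei} Leibenzon Z.L. The inverse problem of spectral analysis for higher-order ordinary differential operators, Trudy Moskov. Mat. Obshch. 15 (1966); Spectral expansions of transformations of systems of boundary value problems, ibid. 25 (1971).

\bibitem{Mal} Malamud M.M. Uniqueness questions in inverse problems for systems of ordinary differential equations on a finite interval, Trans. Moscow Math. Soc. 60 (1999).

\bibitem{Mar} Marchenko V.A. Sturm-Liouville Operators and Applications, Birkh\"auser, Basel, 1986.

\bibitem{MS} Mirzoev K.A., Shkalikov A.A. Differential operators of even order with distribution coefficients, Math. Notes 99 (2016).

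\bibitem{MP} Mykytyuk Ya.V., Puyda D.V. Inverse spectral problems for Dirac operators on a finite interval, J. Math. Anal. Appl. 386 (2012).

\bibitem{SW} Segal G., Wilson G. Loop groups and equations of KdV type, Publ. Math. IH\'ES 61 (1985).

\bibitem{Was} Wasow W. Asymptotic Expansions for Ordinary Differential Equations, Interscience, New York, 1965.

\bibitem{Yur02} Yurko V.A. Method of Spectral Mappings in the Inverse Problem Theory, VSP, Utrecht, 2002.

\bibitem{Yur05} Yurko V.A. Inverse spectral problems for differential systems on a finite interval, Results Math. 48 (2005).

\bibitem{ZM} Zakharov V.E., Manakov S.V. Construction of higher-dimensional nonlinear integrable systems and of their solutions, Funct. Anal. Appl. 19 (1985).

\bibitem{Zhou} Zhou X. Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989).

\end{thebibliography}

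\end{document}
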